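\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}:}{\hfill\rule{6pt}{6pt}\medskip}

\title{\bf The optimal time-space trade-off for predecessor search in the address-only quantum cell probe model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sen and Venkatesh defined the quantum cell probe model. They showed that in its address-only version, predecessor search in a universe of size $m$ with polynomial space needs $\Omega(\log\log m/\log\log\log m)$ probes. We determine the address-only complexity of this problem up to a constant factor, for every set size $n$, universe size, word size and amount of space. It equals the classical deterministic complexity found by P\u{a}tra\c{s}cu and Thorup. The new range is space $n^{1+o(1)}$, where the earlier quantum arguments, based on communication complexity, cannot give the right answer.

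The lower bound extends beyond the address-only model. Letting each probe carry $q$ arbitrary qubits on its data lines helps no more than multiplying the space by $2^q$. The proof rests on a quantum probe elimination lemma whose error decays geometrically along the recursion.
\end{abstract}

\section{Introduction}

In the \emph{static predecessor} problem, at most $n$ keys from a universe of size $m=2^\ell$ are stored in a table of $S\ge n$ cells, each of $w\ge\ell$ bits. A query $x$ asks for the largest key that is at most $x$. In Yao's cell probe model~\cite{Yao}, its cost is the number of cells read. Sen and Venkatesh~\cite{SV01,SV08} introduced a quantum version of the model, in which the table is probed in superposition. They called a scheme \emph{address-only} if the data lines enter every probe in a fixed state. For such schemes, with $S=n^{O(1)}$ and $w=\ell^{O(1)}$, they proved lower bounds of $\Omega(\log\ell/\log\log\ell)$ for a suitable $n$, and $\Omega(\sqrt{\log n/\log\log n})$ for a suitable $\ell$. These match the upper bounds of Beame and Fich~\cite{BF}.

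The classical problem has since been solved for all values of the parameters. Logarithms are to base~2, and $\lg z=\log(z+2)$. Put $a=\log(S/n)+\log w$ and
\begin{equation}\label{eq:tau}
\tau(n,\ell,S,w)=\min\left\{\log_w n,\ \ \lg\frac{\ell-\log n}{a},\ \
\frac{\lg\frac{\ell}{a}}{\lg\bigl(\frac{a}{\log n}\lg\frac{\ell}{a}\bigr)},\ \
\frac{\lg\frac{\ell}{a}}{\lg\bigl(\lg\frac{\ell}{a}\big/\lg\frac{\log n}{a}\bigr)}\right\}.
\end{equation}
P\u{a}tra\c{s}cu and Thorup~\cite{PT06} gave deterministic schemes with $O(S)$ cells and $O(\lceil\tau\rceil)$ probes. They proved matching lower bounds for deterministic~\cite{PT06} and randomised~\cite{PT07} schemes. (Their rounding conventions change $\tau$ by a constant factor only.) We show that the whole trade-off holds for address-only quantum schemes.

\begin{quote}
{\bf Result 1 (Optimal trade-off, informal statement)}
{\it For all $n,\ell,S,w$, the bounded error address-only quantum cell probe complexity of static predecessor is $\Theta(\lceil\tau(n,\ell,S,w)\rceil)$. With a small constant fraction of this number of probes, even the last bit of the predecessor can be found with probability only $1/2+2^{-\Omega(\tau)}$.}
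\end{quote}

We also relax the address-only condition. Say that a scheme has \emph{width} $D$ if the data lines enter each probe inside a fixed subspace of dimension $D$. Within that subspace they may depend on the query and on earlier probes, and may be entangled with the other registers. Address-only schemes have width 1, and all schemes have width $2^w$.

\begin{quote}
{\bf Result 2 (Wider probes, informal statement)}
{\it Schemes of width $D$ obey the same lower bound with $S$ replaced by $SD$.}
\end{quote}

\paragraph{Remarks:}\ \\
1.\ \ The closest earlier quantum work is by Jain, Radhakrishnan and Sen~\cite{JRS}. They gave a quantum form of the message switching lemma of Chakrabarti and Regev~\cite{CR}. They remarked, without a statement or proof, that it carries the sharper bounds of P\u{a}tra\c{s}cu and Thorup over to address-only schemes. Their lemma is about communication protocols, and the reduction to communication cannot tell linear space from polynomial space~\cite[Section~1.1]{PT06}. Their remark thus bears on the range $S\ge n^{1+\Omega(1)}$, and their lemma should also handle wider probes when $SD\ge n^{1+\Omega(1)}$. We claim no priority for the constant error bound in those ranges. What is new is the range $SD=n^{1+o(1)}$, governed by the second and fourth terms of (\ref{eq:tau}), and a single proof for all ranges.\\
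2.\ \ For example, take linear space, $w=\ell$ and $2\log n\le\ell\le2^{(\log n)^{1/3}}$. The complexity is then
\[
\Theta\left(\frac{\log\ell}{\log(2+\log\ell/\log\log n)}\right).
\]
This beats $\log\ell/\log\log\ell$ by an unbounded factor whenever $\log\ell\le(\log\log n)^{1+o(1)}$. In particular, the bound $O(\log\ell)$ of van Emde Boas~\cite{vEB} is optimal when $\ell=(\log n)^{O(1)}$.\\
3.\ \ We do not settle the question of Sen and Venkatesh about unrestricted probes. Result~2 gives an unbounded lower bound for polynomial space as long as $\log D=o(\ell)$, but gives nothing for $D=2^w\ge2^\ell$.

\subsection{Techniques}

Our hard instances are those of the round elimination literature~\cite{Ajtai,MNSW}, in the direct sum form of P\u{a}tra\c{s}cu and Thorup. They have $R$ levels, and at each level the problem splits into many independent subproblems. P\u{a}tra\c{s}cu and Thorup remove a classical probe by publishing random cells and keeping only the queries that read a published cell. A quantum probe can be spread over the whole table, so this step is not available.

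We replace published cells by quantum \emph{advice}, and split a probe into three parts. The first part is spread thinly over the table. It is rebuilt from copies of one uniform probe, and these copies are shared by all subproblems. This sharing is what separates linear from polynomial space. The second part is rebuilt from copies of the average probe of the current subproblem, an idea taken from message switching~\cite{CR,JRS}. The third part is small. We obtain the splitting from a martingale of operators, and do not need the substate theorem used in~\cite{JRS}.

Discarding the third part would force an error of $O(1/t)$ for each of the $t$ probes, and this costs up to a factor $\log t$ in the final bound. We instead recover the third part at deeper levels. Ambainis~\cite{Amb} used a similar decay of errors for ordered search.

\begin{quote}
{\bf Result 3 (Probe elimination lemma, informal statement)}
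{\it If the state before a probe can be produced from advice of level $r$, then for every $s>r$ the state after it can be produced from advice of level $s$, with relative error about $8^{r-s}$.}
\end{quote}

After $t$ probes the total error is about $10^t4^{-R}$, and advice of the last level says almost nothing about the answer.

\subsection{Organisation of the paper}

Section~\ref{sec:def} defines the model, the hard distribution and advice. Section~\ref{sec:prelim} collects four lemmas, two of which are proved in the appendix. Section~\ref{sec:elim} proves the probe elimination lemma and iterates it. Section~\ref{sec:appl} derives the trade-off, and Section~\ref{sec:concl} lists open problems.

\section{Definitions}\label{sec:def}

Throughout, $2\le n\le2^\ell$, $w\ge\ell\ge2$ and $S\ge n$.

\subsection{The quantum cell probe model}

The stored set determines a table $T_1,\ldots,T_S\in\{0,1\}^w$. The query algorithm has an address register, a data register of $w$ qubits and a work register. A probe is the unitary
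\[
O=\sum_u\ket u\bra u\otimes O_u,\qquad O_u\ket z=\ket{z\oplus T_u}.
\]
A scheme with $t$ probes applies $U_tOU_{t-1}\cdots OU_0$ to $\ket x\ket0$ and measures, where the unitaries $U_i$ do not depend on the table. It has \emph{bounded error} if it is correct with probability at least $2/3$ on every input.

\begin{definition}[Width]
A scheme has width $D$ if, for each probe number and each address $u$, there is a $D$-dimensional subspace $V_u$ of the data register with the following property. For every stored set and every query, the state just before that probe lies in $\bigoplus_u\ket u\otimes V_u\otimes(\mathrm{work\ space})$. We call this the \emph{allowed space} of the probe.
\end{definition}

For $i<t$ we compose $U_i$ with the projector onto the allowed space of the next probe. This does not change the computation. From now on $U_i$ is a contraction with range in that space.

\subsection{The hard distribution}

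Fix integers $R\ge1$, $h\ge2$, $b_0\ge0$ and $b_1,\ldots,b_R\ge1$. Bit positions are numbered from the most significant. A \emph{block} of level $R$ is an interval of $b_R$ positions, all of which form its \emph{head}. A block of level $r<R$ is a head of $b_r$ positions followed by $h$ blocks of level $r+1$. The block of level 0 consists of the first $\ell_0=\sum_{r=0}^Rh^rb_r$ positions. We require $\ell_0\le\ell-1$.

A \emph{node} of level $r$ is a block of level $r$ together with a string filling all positions up to the end of its head. We grow a random forest as follows.
\begin{itemize}
\item The roots are all $2^{b_0}$ nodes of level 0.
\item Each node of level $r<R$ chooses one of its $h$ sub-blocks, and bits to fill the sub-blocks before it. Its children are the $2^{b_{r+1}}$ ways of then filling the head of the chosen sub-block.
\item Each node of level $R$ chooses a \emph{colour} in $\{0,1\}$.
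\end{itemize}
All choices are uniform and independent, and $\cT$ denotes their collection. There are $k_r=2^{b_0+\cdots+b_r}$ nodes of level $r$; we put $k_{-1}=1$ and require $k_R\le n$. A leaf with string $z$ and colour $\chi$ gives the $\ell$-bit key $z0\cdots0\chi$.

To draw the query $x$, follow a path $P_0,\ldots,P_R$ from a root to a leaf by choosing uniformly random heads. Extend the string of $P_R$ by a uniformly random \emph{tail} up to position $\ell_0$, and then by ones. The strings of the leaves are prefix-free, so the predecessor of $x$ is the key of $P_R$. Its last bit is the colour $\chi$ of $P_R$.

Let $\cB_r$ be the block of $P_r$. Let $P_r^-$ consist of $\cB_r$ and the bits of $x$ before $\cB_r$. Put $Z=(\cB_R,x,\chi)$, which determines the whole path. We shall use the following immediate property.
\begin{quote}
$(*)$ Given $P_r$, the following are independent and uniform: the bits of $x$ after the head of $\cB_r$ and up to position $\ell_0$, the block $\cB_R$ among the level $R$ blocks inside $\cB_r$, and $\chi$.
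\end{quote}

\subsection{Advice and simulation}

A \emph{field} is a random vector, that is, a function of $\cT$, the heads and the tail. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\xi\|_2=(\E\|\xi\|^2)^{1/2}$. A field may have extra registers, on which the query algorithm acts as the identity. Fixed reorderings of registers and ancillas in the state $\ket0$ are left implicit.

Let $y$ be the bits of $x$ after $\cB_r$ and up to position $\ell_0$. They form a final segment of the tail, so they are uniform given all the other randomness. The \emph{$r$-bundle} of a field or random operator $F$ is
\[
\hat F=\sum_y2^{-|y|/2}\ket y\otimes F(y),
\]
where the other randomness is held fixed. Bundling is invertible, and $\|\hat\xi\|_2=\|\xi\|_2$.

An \emph{operator of level $r$} is an operator $L$ that is a function of $(\cB_r,x)$. Equivalently, its $r$-bundle is a function of $\cB_r$ and the bits of $x$ up to the end of $\cB_r$. Put $\|L\|_{(r)}=\max\|\hat L\|$. For $s\ge r$, $L$ is also of level $s$ and $\|L\|_{(s)}\le\|L\|_{(r)}$. Indeed, $\hat L^\dagger\hat L$ for the $s$-bundle is an average of the same expression for the $r$-bundle.

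\begin{definition}[Advice]
\emph{Advice of level $r$} is a field $\Phi$ prepared from $\ket0$ in stages $0,\ldots,r$. Stage $j$ consists of unitaries that may depend on $P_j^-$, and a fixed number $q_j$ of \emph{looks}. A look is the oracle $O$ controlled by one qubit, with no restriction on width. The \emph{load} of $\Phi$ is $\sum_jq_jk_{j-1}$.
\end{definition}

The load counts the looks needed to prepare the advice for all subproblems at once. A tensor product of advice states is advice, and the loads add.

\begin{definition}[Simulable field]
A field $\xi$ is \emph{$(r,\Lambda,Q,\epsilon)$-simulable} if there are advice states $\Phi,\Gamma$ of level $r$, each of load at most $Q$, and an operator $L$ of level $r$ with $\|L\|_{(r)}\le\Lambda$, such that
\[
\|\xi\otimes\Gamma-L\Phi\|_2\le\epsilon.
\]
\end{definition}

This property is preserved when any of the four parameters is increased.

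\section{Preliminaries}\label{sec:prelim}

\subsection{Background from quantum information theory}

We use the chain rule and the monotonicity of quantum mutual information, with two standard consequences~\cite[Chapter~11]{NC}. First, $I(X:AC)\le I(X:A)+2\log\dim C$. Second, $\sum_iI(X_i:A)\le I(X_1\cdots X_N:A)$ for independent classical variables $X_i$. We also use the average encoding theorem of Klauck, Nayak, Ta-Shma and Zuckerman~\cite{KNTZ}: if $A$ is in state $\sigma_X$ given a classical variable $X$, then
\[
\E\,\Tr\,|\sigma_X-\E\sigma_X|\le\sqrt{(2\ln2)\,I(X:A)}.
\]

\begin{lemma}\label{lem:dec}
Suppose $S\le2^w$. Let $\Phi$ be advice of level $r$ and load at most $Q$, and let $F$ be a Hermitian operator that is a function of $Z$. Then
\[
\Bigl|\,\E\bra\Phi F\ket\Phi-\E\bra\Phi\,\E[F\mid P_r]\,\ket\Phi\Bigr|\le3\sqrt{wQ/k_r}\,\max\|F\|.
\]
\end{lemma}
\begin{proof}
Let $\Phi_j$ be the state after stage $j$. Let $\cT_j$ be the choices made at $P_j$ and its descendants. Let $\cT_j^-$ be the choices in the subtrees of all $2^{b_j}$ nodes that extend $P_j^-$. Put $\iota_j=I(\cT_j:\Phi_j\mid P_j)$ and $\iota_{-1}=0$.

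For $j\ge1$, the choice made at $P_{j-1}$ turns $P_{j-1}$ into $P_j^-$, and the rest of $\cT_{j-1}$ is $\cT_j^-$. By the chain rule, $I(\cT_j^-:\Phi_{j-1}\mid P_j^-)\le\iota_{j-1}$. For $j=0$ this is trivial.

The unitaries of stage $j$ do not change this information. A look acts on at most $3w$ qubits and leaves the state of the others unchanged, so it adds at most $6w$. Given $P_j^-$, the $2^{b_j}$ subtrees are independent, and the head of $P_j$ is uniform and independent of $(\cT,\Phi_j)$. Hence $\iota_j\le2^{-b_j}(\iota_{j-1}+6wq_j)$, that is,
\[
k_j\iota_j\le k_{j-1}\iota_{j-1}+6wq_jk_{j-1}.
\]
So $\iota_r\le6wQ/k_r$. Given $(P_r,\cT_r)$, the variable $Z$ depends only on the later heads and the tail, which are independent of $\Phi$. Thus $I(Z:\Phi\mid P_r)\le6wQ/k_r$. Apply the average encoding theorem for each value of $P_r$, and use concavity of the square root and $12\ln2<9$.
\end{proof}

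\subsection{Three lemmas on operators}

The first lemma is the usual construction for linear combinations of operations~\cite{CW}.

\begin{lemma}[Sums]\label{lem:sum}
If $\xi_i$ is $(r,\Lambda_i,Q_i,\epsilon_i)$-simulable for each $i$, where $\Lambda_i>0$, then $\sum_i\xi_i$ is $(r,\sum_i\Lambda_i,2\sum_iQ_i,\sum_i\epsilon_i)$-simulable.
\end{lemma}
\begin{proof}
Let $\Phi_i,\Gamma_i,L_i$ be the witnesses for $\xi_i$, and let $\Lambda=\sum_i\Lambda_i$. Take $\Gamma=\bigotimes_i\Gamma_i$ and
\[
\Phi=\sum_i\sqrt{\Lambda_i/\Lambda}\;\ket i\otimes\Phi_i\otimes\bigotimes_{j\ne i}\Gamma_j,\qquad
L=\sum_i\sqrt{\Lambda/\Lambda_i}\;\bra i\otimes L_i .
\]
To prepare $\Phi$, create the index register in stage 0. Then run the preparation of each $\Phi_j$ and each $\Gamma_j$ under control of the index. The load is at most $2\sum_iQ_i$. The Cauchy--Schwarz inequality gives $\|L\|_{(r)}\le\Lambda$, and the errors add.
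\end{proof}

The next two lemmas are proved in the appendix. Inequalities between Hermitian operators refer to the positive semidefinite order.

\begin{lemma}[Splitting]\label{lem:split}
Let $\nu,H\ge1$ be integers, $K\ge1$ and $\epsilon>0$. Let $z$ be a uniformly random bit string, and let $A=A(z)$ be an operator with $\|A\|^2\le\epsilon K^\nu$. Let $\cB$ be chosen uniformly and independently from $H$ disjoint intervals of positions of $z$. Let $\hat A$ be the bundle of $A$ over the bits after $\cB$, and put $\bar M=\E[A^\dagger A\mid\cB,\text{ bits before }\cB]$. Then
\[
\hat A=\Pi\hat A+X\bar M^{1/2}+E,
\]
where $\Pi$ is an orthogonal projector, the operators $\Pi,X,E$ are functions of $\cB$ and the bits up to its end, and
\[
\|\Pi\hat A\|^2\le\epsilon,\qquad\|X\|^2\le\frac{\nu KH}{4},\qquad\E[E^\dagger E]\le\frac{5\nu}{H}\,\E[A^\dagger A].
\]
\end{lemma}

Write $[\eta]=\eta/\max(1,\|\eta\|)$ for the point of the unit ball nearest to $\eta$, and $\ket+$ for the uniform superposition in $\mathbb C^N$.

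\begin{lemma}[Copies]\label{lem:copies}
Let $\|X\|^2\le\kappa$ and let $N\ge1$ be an integer.
\begin{enumerate}
\item[(a)] There is a contraction $L$, depending only on $X$ and $N$, such that for every unit vector $\Psi$,
\[
\bigl\|L\Psi^{\otimes N}-[X\Psi]\otimes\Psi^{\otimes(N-1)}\otimes\ket+\bigr\|\le2\sqrt{\kappa/N}.
\]
\item[(b)] Suppose $X$ acts on $\mathcal H\otimes\mathcal K$, and let $0\le G\le1$ act on $\mathcal H$. There is a contraction $L$, depending only on $X$, $G$ and $N$, such that for all unit vectors $\Phi\in\mathcal H$ and $\Upsilon\in\mathcal K$ with $\bra\Upsilon X^\dagger X\ket\Upsilon=G$,
\[
\bigl\|L(\Phi\otimes\Upsilon^{\otimes N})-X(\Phi\otimes\Upsilon)\otimes\Upsilon^{\otimes(N-1)}\otimes\ket+\bigr\|\le\tfrac12\sqrt{\kappa/N}.
\]
\end{enumerate}
\end{lemma}

\section{The probe elimination lemma}\label{sec:elim}

Fix a scheme of width $D$ and an integer $\nu\ge6$. Put $h=320\nu$, and for $0\le r\le R$ put
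\[
K_r=\left(\frac{SD^2}{k_{r-1}}\right)^{1/\nu},\qquad Q_r=\frac{k_r}{w^9K_r^2}.
\]
In this section we assume that
\begin{equation}\label{eq:cond}
\ell_0\le\ell-1,\qquad k_R\le n,\qquad S\le2^w,\qquad 2^{b_r}\ge w^{14}K_r^3\quad(1\le r\le R).
\end{equation}
Then $w\ge h^R\ge2^{10R}$. The numbers $K_r\ge1$ are non-increasing, the numbers $Q_r\le k_r$ are increasing, and
\begin{equation}\label{eq:Q}
Q_s\ge w^5K_sk_{s-1}\qquad(1\le s\le R).
\end{equation}

\subsection{Eliminating one probe}

\begin{lemma}[Probe elimination lemma]\label{lem:elim}
Let $0\le r<s\le R$. Let $\xi=L\Phi$, where $\Phi$ is advice of level $r$ and load at most $Q_r$, and $L$ is an operator of level $r$ with $\|L\|_{(r)}\le1$. Suppose that the range of $L$ lies in the allowed space of some probe. Then there is a field $\zeta_s$ with
\[
\|O\xi-\zeta_s\|_2\le8^{r-s}\|\xi\|_2+\frac1w
\]
that is the sum of two $(s,1,Q_s/8,1/(2w))$-simulable fields.
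\end{lemma}
\begin{proof}
Write $K=K_s$ and $k=k_{s-1}$. Let $\theta_{u,1},\ldots,\theta_{u,D}$ be an orthonormal basis of $V_u$, and let $e_1,\ldots,e_D$ be the standard basis of $\mathbb C^D$. Define $\phi_u=\sum_ie_i\otimes O_u\theta_{u,i}$. For a family $C=(C_u)$ of operators on $(\text{advice space})\otimes\mathbb C^D$, define
\[
\sem C=\sum_u\ket u\otimes(C_u\otimes1)(\Phi\otimes\phi_u),\qquad G(C)=\sum_u\Tr_D(C_u^\dagger C_u),
\]
where $\Tr_D$ traces out $\mathbb C^D$. The vectors $O_u\theta_{u,i}$ are orthonormal for each $u$, so
\begin{equation}\label{eq:mass}
\|\sem C\|^2=\bra\Phi G(C)\ket\Phi .
\end{equation}
Note that $C\mapsto\|G(C)\|^{1/2}$ is a norm. Products such as $XC$ are taken address by address.

\paragraph{Step 1: Splitting the probe.}
Write the $r$-bundle of $L$ as
\[
\hat Lv=\sum_{u,i}\ket u\otimes A_u(v\otimes e_i)\otimes\theta_{u,i}.
\]
Then $G(A)=\hat L^\dagger\hat L\le1$, and the $r$-bundle of $O\xi$ is $\sem A$. Each map $v\mapsto A_u(v\otimes e_i)$ is a contraction, so $\|A_u\|^2\le D$.

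Given $P_r$, the operator $A_u$ is a function of the bits $z$ of $x$ that lie in $\cB_r$ after its head. By $(*)$, $z$ is uniform, and $\cB_s$ is independently uniform among $H=h^{s-r}$ disjoint intervals. Apply Lemma~\ref{lem:split} to each $A_u$ with $\epsilon=k/(SD)$, so that $\epsilon K^\nu=D$. This gives
\[
\hat A=A^{\rm lo}+X\bar M^{1/2}+E,\qquad A^{\rm lo}_u=\Pi_u\hat A_u,
\]
where $\sem{\hat A}$ is the $s$-bundle of $O\xi$. Each $\bar M_u$ is a function of $P_s^-$. The other operators are functions of $\cB_s$ and the bits of $x$ up to its end. Since $H\le w$, $\nu\le w/4$ and $5\nu/H\le64^{r-s}$,
\begin{equation}\label{eq:split}
\|A_u^{\rm lo}\|^2\le\frac{k}{SD},\qquad\|X_u\|^2\le\frac{Kw^2}{16},\qquad\E[G(E)\mid P_r]\le64^{r-s}\,\E[G(A)\mid P_r].
\end{equation}
Both $G(\hat A)$ and $G(\bar M^{1/2})$ are averages of $G(A)$, so both are at most 1. With $A^{\rm hi}=\hat A-A^{\rm lo}$ we have $G(A^{\rm lo})+G(A^{\rm hi})=G(\hat A)\le1$, because the $\Pi_u$ are projectors.

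Define $\zeta_s$ to be the field whose $s$-bundle is
\[
\sem{A^{\rm lo}}+[\eta],\qquad\text{where }\eta=\sem{X\bar M^{1/2}}.
\]

\paragraph{Step 2: The error.}
By (\ref{eq:mass}), $\sem{A^{\rm hi}}$ lies in the unit ball. Replacing $\eta$ by $[\eta]$ therefore does not increase its distance from $\sem{A^{\rm hi}}$. Hence
\[
\|O\xi-\zeta_s\|_2^2\le\E\|\sem E\|^2=\E\bra\Phi G(E)\ket\Phi .
\]
Since $E=A^{\rm hi}-X\bar M^{1/2}$, we have $\|G(E)\|\le(1+\sqrt K\,w/4)^2\le Kw^2/4$. We apply Lemma~\ref{lem:dec} to $G(E)$, then (\ref{eq:split}), and then Lemma~\ref{lem:dec} to $G(A)$. With $\delta=3\sqrt{wQ_r/k_r}\le3w^{-4}/K$, this gives
\[
\E\bra\Phi G(E)\ket\Phi\le64^{r-s}\bigl(\|\xi\|_2^2+\delta\bigr)+\frac{\delta Kw^2}{4}\le64^{r-s}\|\xi\|_2^2+\frac1{w^2}.
\]
The error bound follows by taking square roots.

\paragraph{Step 3: Simulating $\sem{A^{\rm lo}}$.}
The unit vector $\Upsilon=(SD)^{-1/2}\sum_u\ket u\otimes\phi_u$ can be prepared with one look in stage 0, so it has load 1. The operator
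\[
X^{\rm lo}=\sqrt{SD}\,\sum_u\ket u\bra u\otimes A^{\rm lo}_u\otimes1
\]
maps $\Phi\otimes\Upsilon$ to $\sem{A^{\rm lo}}$, and $\|X^{\rm lo}\|^2\le k$. For every table, $\bra\Upsilon X^{{\rm lo}\dagger}X^{\rm lo}\ket\Upsilon=G(A^{\rm lo})\le1$.

Apply Lemma~\ref{lem:copies}(b) with $N=w^2k$. The resulting contraction depends only on $\cB_s$ and the bits of $x$ up to its end, so it is the bundle of an operator of level $s$. The error is at most $1/(2w)$. The advice states are $\Phi\otimes\Upsilon^{\otimes N}$ and $\Upsilon^{\otimes(N-1)}\otimes\ket+$. Their loads are at most $Q_r+w^2k\le2w^2k$, which is at most $Q_s/8$ by (\ref{eq:Q}).

\paragraph{Step 4: Simulating $[\eta]$.}
The map $v\mapsto\sum_{u,i}\ket u\otimes\bar M_u^{1/2}(v\otimes e_i)\otimes\theta_{u,i}$ is a contraction that depends only on $P_s^-$. Extend it to a unitary, using ancillas and a flag qubit that equals 1 on the desired branch. In stage $s$, apply this unitary to $\Phi$ and make one look controlled by the flag. The result is advice
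\[
\Psi=\ket1\otimes\sem{\bar M^{1/2}}+\ket0\otimes\Psi_0
\]
of level $s$ and load at most $Q_r+k\le2k$. The operator $\bra1\otimes\sum_u\ket u\bra u\otimes X_u\otimes1$ maps $\Psi$ to $\eta$, and its squared norm is at most $Kw^2/16$.

Apply Lemma~\ref{lem:copies}(a) with $N=\lceil Kw^4\rceil$. As before, the contraction is the bundle of an operator of level $s$, and the error is at most $1/(2w)$. The advice states are $\Psi^{\otimes N}$ and $\Psi^{\otimes(N-1)}\otimes\ket+$. Their loads are at most $4Kw^4k\le Q_s/8$, again by (\ref{eq:Q}).
\end{proof}

\subsection{Eliminating all the probes}

For $0\le p\le t$, let $\cU_p=U_tOU_{t-1}\cdots OU_{t-p}$ be the part of the algorithm that contains its last $p$ probes.

\begin{proposition}\label{prop:all}
Let $\xi=L\Phi$, where $\Phi$ is advice of level $r$ and load at most $Q_r$, and $L$ is an operator of level $r$ with $\|L\|_{(r)}\le1$. Put $\Lambda=10^p\,2^{R-r}$. Then $\cU_p\xi$ is
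\[
\bigl(R,\ \Lambda,\ \Lambda Q_R,\ 10^p\,4^{r-R}\|\xi\|_2+\Lambda/w\bigr)\text{-simulable}.
\]
\end{proposition}
\begin{proof}
We use induction on $p$. Absorb $U_{t-p}$ into $L$; this increases neither $\|L\|_{(r)}$ nor $\|\xi\|_2$. For $p=0$ nothing is left to prove. For $p\ge1$ we must simulate $\cU_{p-1}O\xi$.

Let $\zeta_s$, for $r<s\le R$, be given by Lemma~\ref{lem:elim}. Put $\zeta_r=0$, which satisfies the same error bound with $s=r$. The differences $\Delta_s=\zeta_s-\zeta_{s-1}$ satisfy
\begin{equation}\label{eq:tele}
\Bigl\|O\xi-\sum_{s=r+1}^R\Delta_s\Bigr\|_2\le8^{r-R}\|\xi\|_2+\frac1w,\qquad
\|\Delta_s\|_2\le9\cdot8^{r-s}\|\xi\|_2+\frac2w .
\end{equation}
By Lemma~\ref{lem:sum}, $\Delta_s$ is $(s,4,Q_s,2/w)$-simulable. So there are advice $\Gamma_s$ of load at most $Q_s$, and a field $\xi_s$ that satisfies the hypothesis of the proposition at level $s$, with $\|\Delta_s\otimes\Gamma_s-4\xi_s\|_2\le2/w$. In particular,
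\[
4\|\xi_s\|_2\le9\cdot8^{r-s}\|\xi\|_2+4/w.
\]

Put $\Lambda_s=10^{p-1}2^{R-s}$, and apply the induction hypothesis to $\xi_s$. Since $\cU_{p-1}$ is a contraction that does not touch $\Gamma_s$, the field $\cU_{p-1}\Delta_s$ is $(R,4\Lambda_s,2\Lambda_sQ_R,\epsilon_s)$-simulable, where
\[
\epsilon_s=\frac2w+4\Bigl(10^{p-1}4^{s-R}\|\xi_s\|_2+\frac{\Lambda_s}{w}\Bigr)
\le9\cdot10^{p-1}\,4^{r-R}\,2^{r-s}\|\xi\|_2+\frac{10\Lambda_s}{w}.
\]
Now add these fields by Lemma~\ref{lem:sum}. We have $10\sum_s\Lambda_s\le\Lambda-1$ and $\sum_s2^{r-s}\le1$, so the norm and the load are as claimed. Including the first error in (\ref{eq:tele}), the total error is at most
\[
\bigl(9\cdot10^{p-1}4^{r-R}+8^{r-R}\bigr)\|\xi\|_2+\frac{\Lambda}{w}\le10^p\,4^{r-R}\|\xi\|_2+\frac\Lambda w .
\]
When $r=R$ the sum is empty, and the same estimate holds.
\end{proof}

\section{Applications of the probe elimination lemma}\label{sec:appl}

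\subsection{Static predecessor problem}

From now on $a=\log(SD/n)+\log w$. We first prove a bound with a free parameter.

\begin{proposition}\label{prop:param}
Let $\nu\ge6$ and $R\ge4$ be integers such that
\begin{align}
63\,a\,(320\nu)^R&\le\ell-\log n,\label{eq:len}\\
R&\le\frac\nu6\,\ln\Bigl(1+\frac{\lfloor\log n\rfloor}{2a+6\nu\log w}\Bigr).\label{eq:size}
\end{align}
Then there is an input distribution under which every scheme of width $D$ with $t\le R/4$ probes finds the last bit of the predecessor with probability at most $1/2+2^{-R}$.
\end{proposition}
\begin{proof}
We first choose $b_0,\ldots,b_R$ so that (\ref{eq:cond}) holds. Put $g_R=\log(SD^2)-\lfloor\log n\rfloor$. For $r=R,\ldots,1$, define
\[
b_r=\lceil28\log w+6g_r/\nu\rceil,\qquad g_{r-1}=g_r+b_r .
\]
Let $f_r=g_r+5\nu\log w$. Then $b_r\le6f_r/\nu$, so $f_{r-1}\le(1+6/\nu)f_r$. Also $g_R\le2\log(SD/n)+1$, so $f_R\le2a+6\nu\log w$. By (\ref{eq:size}),
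\[
b_1+\cdots+b_R=f_0-f_R\le(e^{6R/\nu}-1)f_R\le\lfloor\log n\rfloor .
\]
Choose $b_0\ge0$ so that the $b_r$ sum to $\lfloor\log n\rfloor$. Then $k_R\le n$ and $\log K_r=g_{r-1}/\nu$ for $r\ge1$. Since $\nu\ge6$,
\[
14\log w+3\log K_r\le14\log w+3g_r/\nu+b_r/2\le b_r .
\]
Next, $b_r\le2^{R-r}\cdot6f_R/\nu\le31a\,2^{R-r}$ for $r\ge1$. By (\ref{eq:len}), $\ell_0\le\log n+62\,a\,h^R\le\ell-1$, and also $\log S\le\log n+a\le w$. So (\ref{eq:cond}) holds.

The initial state $\ket x\ket0$ is an operator of level 0 and norm 1 applied to empty advice. Let $\psi$ be the final state. By Proposition~\ref{prop:all}, $\psi$ is $(R,\Lambda,\Lambda Q_R,\epsilon)$-simulable, where
\[
\Lambda=10^t2^R\le4^R,\qquad\epsilon=10^t4^{-R}+\Lambda/w\le\tfrac58\,2^{-R}+2^{-8R}\le\tfrac23\,2^{-R}.
\]
Let $\Phi,\Gamma,L$ be the witnesses, and let $\sigma$ be the $\pm1$ observable of the output bit. The success probability is $(1+\beta)/2$, where $\beta=\E\,(-1)^\chi\bra\psi\sigma\ket\psi$. Replacing $\psi\otimes\Gamma$ by $L\Phi$ changes this expectation by at most $\epsilon(2+\epsilon)$.

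After the replacement, the expectation equals $\E\bra\Phi F\ket\Phi$, where $F=(-1)^\chi\hat L^\dagger\sigma\hat L$ and $\hat L$ is the $R$-bundle. The operator $F$ is a function of $Z$ with norm at most $\Lambda^2$, and $\E[F\mid P_R]=0$ by $(*)$. Lemma~\ref{lem:dec} therefore gives
\[
\beta\le\epsilon(2+\epsilon)+3\Lambda^{5/2}w^{-4}\le2\cdot2^{-R}.
\]
\end{proof}

We can now prove Results 1 and 2.

\begin{theorem}\label{thm:main}
There are absolute constants $c,\tau_0>0$ with the following property. Let $\tau=\tau(n,\ell,SD,w)\ge\tau_0$. Then every quantum scheme of width $D$, with $S$ cells of $w$ bits and at most $c\tau$ probes, has an input on which it finds the last bit of the predecessor with probability at most $1/2+2^{-c\tau}$.

Consequently, for all values of the parameters, bounded error schemes of width $D$ need $\Omega(\lceil\tau\rceil)$ probes. For $D=1$ this is matched by the deterministic schemes of~\cite{PT06}, with $O(S)$ cells.
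\end{theorem}
\begin{proof}
Put
\[
\rho=\frac{\log n}{a},\qquad\omega=\log_wn,\qquad\lambda=\lg\frac\ell a,\qquad\lambda'=\lg\frac{\ell-\log n}{a}.
\]
Then $\rho\le\omega$, $\tau\le\omega$ and $\tau\le\lambda'\le\lambda$. We apply Proposition~\ref{prop:param} with
\[
\mu=\max\Bigl\{6,\Bigl\lceil\frac{\tau}{\ln(1+\rho)}\Bigr\rceil\Bigr\},\qquad\nu=\mu^2,\qquad R=\lceil4c\tau\rceil .
\]

We first check (\ref{eq:size}). The fraction inside its logarithm is at least $\min\{\rho,\omega/\nu\}/16$. By concavity, its right side is at least
\[
\tfrac1{96}\min\{\nu\ln(1+\rho),\ \nu\ln(1+\omega/\nu)\}.
\]
The first term in this minimum is at least $\tau$. If $\nu\ge\omega$, the second is at least $\omega\ln2\ge\tau/2$. If $\nu<\omega$, then $\mu<\sqrt\omega$. As $v\ln(1+\omega/v)$ increases with $v$, the second term is then at least
\[
\mu\ln(1+\omega/\mu)\ge\mu\ln(1+\sqrt\omega)\ge\tfrac\mu2\ln(1+\rho)\ge\tau/2 .
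\]
So (\ref{eq:size}) holds whenever $R\le\tau/192$.

For (\ref{eq:len}), we show that $\tau\log\mu=O(\lambda')$. Suppose first that $\ell\le2\log n$. Then $\tau\le\lambda'\le\lg\rho$, which for $\tau\ge2$ gives $\mu=O(1)$, and the claim follows. Suppose next that $\ell>2\log n$, so that $\lambda\le2\lambda'$.
\begin{itemize}
\item If $\rho\le1$, then $\mu=O(1+\lambda/\rho)$. The third term of (\ref{eq:tau}) gives $\tau\lg(\lambda/\rho)\le\lambda$.
\item If $\rho>1$, then $\mu=O(1+\lambda/\lg\rho)$. The fourth term gives $\tau\lg(\lambda/\lg\rho)\le\lambda$.
\end{itemize}
The claim holds in every case. So for $c$ small enough, and then $\tau_0$ large enough, we have $4\le R\le\tau/192$ and
\[
\log63+R\log(320\mu^2)\le\lambda'-1\le\log\frac{\ell-\log n}{a},
\]
which is (\ref{eq:len}). Proposition~\ref{prop:param} gives the first statement, with success probability at most $1/2+2^{-R}<2/3$. When $\tau<\tau_0$, the second statement says only that one probe is needed.
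\end{proof}

\paragraph{Remark:} The proof uses only that each $O_u$ is a unitary determined by the stored set. It therefore covers memories whose cells are arbitrary unitaries, for instance cells that supply copies of quantum states. For such memories the dependence on $D$ is optimal. A cell acting as $\ket i\ket z\mapsto\ket i\ket{z\oplus T_{u,i}}$ simulates $D$ classical cells with width $D$ and at most twice the word size.

\subsection{Near-linear space and polynomial space}

\begin{corollary}
Suppose $2\log n\le\ell\le2^{(\log n)^{1/3}}$, and that $w$, $S/n$ and $D$ are all $\ell^{O(1)}$. Then bounded error schemes of width $D$ need
\[
\Omega\left(\frac{\log\ell}{\log(2+\log\ell/\log\log n)}\right)
\]
probes, and this is optimal.
\end{corollary}
\begin{proof}
Here $a=\Theta(\log\ell)$ and $\lg((\log n)/a)=\Theta(\log\log n)$. The first three terms of (\ref{eq:tau}) are $\Omega(\log\ell)$, and the fourth is the stated bound.
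\end{proof}

\begin{corollary}
Let $q'=q+\lceil\log^2\ell\rceil\le\ell/2$ and $n=2^{q'}$. Bounded error schemes of width $2^q$, with $n^{O(1)}$ cells of $\ell^{O(1)}$ bits, need $\Omega\bigl(\lg(\ell/q')/\lg\lg(\ell/q')\bigr)$ probes. This is unbounded when $q=o(\ell)$, and it is $\Omega(\log\ell/\log\log\ell)$ when $q\le\ell^{1-\Omega(1)}$.
\end{corollary}
\begin{proof}
Pad the table so that $S\ge n^2$. Then $a=\Theta(\log n)=\Theta(q')$. The first two terms of (\ref{eq:tau}) are $\Omega(\lg(\ell/q'))$, and the last two are the stated bound.
\end{proof}

The case $q=0$ is the bound of Sen and Venkatesh as a function of $m$. Their bound as a function of $n$ follows from Theorem~\ref{thm:main} with $\log\ell=\Theta(\sqrt{\log n\log\log n})$.

\section{Conclusions and open problems}\label{sec:concl}

Address-only quantum probes speed up static predecessor search by at most a constant factor, whatever the universe, word size and space. The same is true of probes whose width is polynomial in $w$. We leave open whether the whole trade-off holds for unrestricted probes, in particular with polynomial space. Our argument stops when the data lines can carry the entire query. It would also be of interest to apply the probe elimination lemma to other problems whose complexity differs between linear and polynomial space.

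\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:split}}

Let $M_p$ be the expectation of $A^\dagger A$ given the first $p$ bits of $z$. This is a martingale of positive semidefinite operators. If $\cB=(p,p']$, then $\bar M=M_p$, and $M:=\hat A^\dagger\hat A$ equals $M_{p'}$. Put $\Delta=M-\bar M$.

\paragraph{Step 1: A martingale inequality.}
For $\mu>0$, define $J_\mu=\mu(\bar M+\mu)^{-1}$ and
\[
\varphi(M)=M^2(M+\mu)^{-1}=M-\mu+\mu^2(M+\mu)^{-1}.
\]
Using the resolvent identity twice gives
\[
\mu^2(M+\mu)^{-1}=\mu^2(\bar M+\mu)^{-1}-J_\mu\Delta J_\mu+J_\mu\Delta(M+\mu)^{-1}\Delta J_\mu .
\]
Given the first $p$ bits, $\Delta$ has mean zero and $J_\mu$ is fixed. So for any fixed $p\le p'$,
\[
\E\varphi(M_{p'})-\E\varphi(M_p)=\E\bigl[J_\mu\Delta(M+\mu)^{-1}\Delta J_\mu\bigr]\ge0 .
\]
Thus $\E\varphi(M_p)$ is non-decreasing in $p$. It lies between $0$ and $\E[A^\dagger A]$, because $0\le\varphi(M)\le M$. Averaging over the $H$ disjoint intervals gives
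\begin{equation}\label{eq:mart}
\E\bigl[J_\mu\Delta(M+\mu)^{-1}\Delta J_\mu\bigr]\le\frac1H\,\E[A^\dagger A].
\end{equation}

\paragraph{Step 2: The decomposition.}
Let $\lambda_i=\epsilon K^i$ and $\mu_i=\lambda_i/H$, and write $J_i=J_{\mu_i}$. Let $\Pi$ be the spectral projector of $\hat A\hat A^\dagger$ for $[0,\epsilon]$. For $0\le i<\nu$, let $\Pi_i$ be its spectral projector for $(\lambda_i,\lambda_{i+1}]$. These projectors sum to the identity, since $\|\hat A\|^2\le\lambda_\nu$. Define
\[
X=\sum_i\Pi_i\hat A\,\bar M^{1/2}(\bar M+\mu_i)^{-1},\qquad E=\sum_i\Pi_i\hat A\,J_i .
\]
As $\bar M(\bar M+\mu_i)^{-1}+J_i=1$, we have $\hat A=\Pi\hat A+X\bar M^{1/2}+E$. Clearly $\|\Pi\hat A\|^2\le\epsilon$.

For $v\ge0$ we have $v/(v+\mu)^2\le1/(4\mu)$. Hence the $i$th term of $X$ has squared norm at most $\lambda_{i+1}/(4\mu_i)=KH/4$. The terms have orthogonal ranges, so $\|X\|^2\le\nu KH/4$.

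\paragraph{Step 3: The remainder.}
Let $W_i$ be the function of $M$ that equals $1/v$ at eigenvalues $v\in(\lambda_i,\lambda_{i+1}]$ and is zero elsewhere. Then
\[
\hat A^\dagger\Pi_i\hat A=MW_iM,\qquad W_i\le2(M+\mu_i)^{-1},\qquad W_i\le1/\lambda_i .
\]
By orthogonality, $E^\dagger E=\sum_iJ_iMW_iMJ_i$. Substituting $M=\Delta+\bar M$ gives
\begin{align*}
J_iMW_iMJ_i&\le2J_i\Delta W_i\Delta J_i+2J_i\bar MW_i\bar MJ_i\\
&\le4J_i\Delta(M+\mu_i)^{-1}\Delta J_i+\frac{2}{\lambda_i}J_i\bar M^2J_i .
\end{align*}
Since $J_i\bar M^2J_i\le\mu_i\bar M/4$, the last term is at most $\bar M/(2H)$. Take expectations, apply (\ref{eq:mart}) and sum over $i$. This gives $\E[E^\dagger E]\le(5\nu/H)\,\E[A^\dagger A]$. \hfill\rule{6pt}{6pt}

\section{Proof of Lemma~\ref{lem:copies}}

We treat both parts together. In part (a), take $\mathcal H=\mathbb C$, $\Phi=1$, $\Upsilon=\Psi$ and $G=\|X\Psi\|^2$.

Let $X_j$ apply $X$ to $\mathcal H$ and the $j$th copy of $\mathcal K$. It places the result first and keeps the other copies in order. Define
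\[
L_0=N^{-1/2}\sum_{j=1}^NX_j\otimes\ket j,\qquad W=L_0^\dagger L_0=\frac1N\sum_jX_j^\dagger X_j,\qquad Jv=v\otimes\Upsilon^{\otimes N}.
\]
Then $L_0J\Phi=X(\Phi\otimes\Upsilon)\otimes\Upsilon^{\otimes(N-1)}\otimes\ket+$ and $J^\dagger WJ=G$.

In $J^\dagger W^2J$, each term involving two different copies equals $G^2/N^2$. Each of the other $N$ terms is at most $\kappa G/N^2$. Also $(G\otimes1)J=JG$. Hence
\begin{equation}\label{eq:var}
J^\dagger(W-G)^2J=J^\dagger W^2J-G^2\le\frac{\kappa}{N}\,G .
\end{equation}

\paragraph{Part (a).}
Let $\gamma(v)=1/\max(1,\sqrt v)$ and $L=L_0\gamma(W)$. This is a contraction, because $v\gamma(v)^2\le1$. The target vector is $\gamma(G)L_0\Psi^{\otimes N}$. If $G=0$, both vectors vanish. Otherwise, since $\sqrt v\,\gamma(v)=\min(\sqrt v,1)$ and $\gamma\le1$,
\[
\sqrt v\,|\gamma(v)-\gamma(G)|\le2\,|\sqrt v-\sqrt G|\le\frac{2\,|v-G|}{\sqrt G}.
\]
By the spectral theorem for $W$ and (\ref{eq:var}), the squared error is at most $4\kappa/N$.

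\paragraph{Part (b).}
Let $L=L_0(1+W)^{-1}(1+G)$. We have $\|L_0(1+W)^{-1}\|\le\max_v\sqrt v/(1+v)=1/2$, so $L$ is a contraction. Finally,
\[
(L-L_0)J=L_0(1+W)^{-1}(G-W)J,
\]
which has norm at most $\frac12\sqrt{\kappa/N}$ by (\ref{eq:var}). \hfill\rule{6pt}{6pt}

\end{document}
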